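# Existence and the range of uniqueness for Cahn-Hilliard-type systems driven by nonlinear nonlocal operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Cahn-Hilliard systems whose chemical potential contains a nonlocal operator with $q$-growth and a possibly singular potential. We first construct weak solutions for every $q\in(1,\infty)$ and every kernel that is non-integrable at almost every point, in both the Dirichlet and the regional setting. For singular potentials we prove uniqueness in the whole range $1<q\le 2$.

In the second part we show that this range is optimal. For every dimension, every $s\in(0,1)$ and every $q>2$, the system built on the Laplacian, the $(s,q)$-Laplacian and a double-obstacle potential has a continuum of solutions starting from zero. This disproves the uniqueness statement of Davoli, Gavioli and Lombardini for $q>2$.

## 1. Introduction

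The Cahn-Hilliard equation [8] is the standard diffuse-interface model for phase separation in a binary mixture. It is the $H^{-1}$-gradient flow of a Dirichlet integral plus a double-well potential. Since [14], the Dirichlet integral has often been replaced by a double integral, which accounts for interactions at a distance. On a bounded open set $\Omega\subset\mathbb R^d$, this leads to the system
$$
\partial_t u+\mathfrak Lw=0,\qquad w=\mathfrak Iu+F'(u),\qquad u(0)=u_0, \tag{1.1}
$$
associated with the energy
$$
\mathscr E(u)=\iint\Phi\big(u(x)-u(y)\big)K(x,y)\,dx\,dy+\int_\Omega F(u)\,dx .
$$
Here $\mathfrak L$ is a linear variational operator, such as $-\Delta$, and $\mathfrak I$ is the first variation of the double integral. The model case is the $(s,q)$-Laplacian $(-\Delta)^s_q$, for which $\Phi(r)=|r|^q/q$ and $K=|x-y|^{-d-sq}$. The usual potentials are the polynomial, the logarithmic and the double-obstacle one. The last two are finite only on a bounded interval.

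Davoli, Gavioli and Lombardini [11, Theorems 3.15 and 4.5] proved existence for (1.1) under three main restrictions: $q\ge2$, a lower bound $K\ge c|x-y|^{-d-sq}$ near the diagonal, and a growth condition on the negative part of $F$. They also stated uniqueness for all $q\geq 2$ under a monotonicity condition which the $(s,q)$-Laplacian satisfies. Our contributions are the following:

- existence holds for every $q>1$, with no prescribed order of singularity for $K$ and no regularity or connectedness of $\Omega$;
- for $q\ge2$ the growth condition on $F$ can be removed;
- the energy inequality holds with the full dissipation, in place of half of it;
- uniqueness extends to $1<q<2$;
- uniqueness is false for every $q>2$.

### 1.1. Overview of the main results

We begin with informal statements.

**Metatheorem 1.1.** *Let $q>1$ and suppose that $\int\big(K(x,y)+K(y,x)\big)dy=+\infty$ for almost every $x\in\Omega$. Then, for each of the three usual potentials, system (1.1) has a global weak solution for every admissible datum of finite energy.*

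The rigorous statement, Theorem 3.2, covers more general potentials and contains the existence parts of [11, Theorems 3.15 and 4.5]. The condition on $K$ is exactly the one under which the energy provides compactness (Remark 2.2).

**Metatheorem 1.2.** *Let $\mathfrak I=(-\Delta)^s_q$ with $1<q\le2$, and let $F$ be finite only on a bounded interval. Then $u$ is unique.*

**Metatheorem 1.3.** *Let $d\ge1$, $s\in(0,1)$ and $q>2$. Take $\mathfrak L=-\Delta$ and $\mathfrak I=(-\Delta)^s_q$ with homogeneous Dirichlet conditions on an interval or an annulus, and $F(r)=I_{[0,1]}(r)-r^2/2$. Then (1.1) has a continuum of weak solutions with $u_0=0$.*

The rigorous versions are Theorems 3.3 and 4.1. Remark 4.4 lists the cases that remain undecided.

#### 1.1.1. Scheme of the proofs

For existence we truncate $K$, $\Phi'$, $F'$ and $\mathfrak L$ simultaneously, so that (1.1) becomes an ordinary differential equation in $L^2(\Omega)$. Compactness comes from comparing a function with its average against the truncated kernel.

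For $q>2$, the linearization of (1.1) at zero is a backward heat equation. This alone does not give non-uniqueness, because the instability saturates at small scales, and the flow might stall on fine oscillations. We rule this out for nonnegative functions by a lower bound on the slope of the energy (Proposition 4.5). The bound shows that the region
$$
\mathscr E(u)\le-\|u\|_{H^{-1}}^{\alpha}
$$
is invariant near zero for a suitable $\alpha<2$. Inside this region, $-\mathscr E$ grows at least like a power of $t$, however small the datum is. Letting the datum tend to zero gives a nontrivial solution.

### 1.2. Related literature

Cahn-Hilliard systems with linear nonlocal operators and non-integrable kernels were studied in [1, 2, 13], and spectral fractional operators in [9]. The recent papers [4, 5] also concern linear operators. Nonlinear but nondegenerate local diffusion is treated in [10]. To our knowledge, [11] is the only earlier work on (1.1) with a nonlinear operator $\mathfrak I$.

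Several ideas below come from earlier work. Lemma 2.1 adapts the averaging argument of Jarohs and Weth [15] for translation-invariant kernels (see also [12]). The Yosida regularization, the estimates on it, and the use of an Ehrling inequality for uniqueness follow [2, 11, 16]. The sign of the stress in Section 4.2 is in the spirit of Modica's estimate [18] and its fractional version [7], though we use no extension problem. Comparing the energy with a power of the distance from zero recalls Levine's concavity method [17].

## 2. Preliminaries and assumptions

### 2.1. Variational nonlocal operators

Let $\Omega\subset\mathbb R^d$ be bounded and open. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2(\Omega)$, and $\mathfrak m(u)$ for the mean of $u$. In the *Dirichlet case* we set $U=\mathbb R^d$ and extend functions by zero. In the *regional case* we set $U=\Omega$. Double integrals are over $U\times U$, and $Du(x,y)=u(x)-u(y)$.

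Let $q\in(1,\infty)$, and let $\phi$ be continuous with
$$
\Lambda^{-1}|r|^q\le\phi(r)r\le\Lambda|r|^q\qquad\text{for all }r\in\mathbb R. \tag{2.1}
$$
Set $\Phi(r)=\int_0^r\phi$. Given a measurable $K:U\times U\to[0,\infty)$, define
$$
[u]^q=\iint|Du|^qK,\qquad W=\{u\in L^2(\Omega):[u]<\infty\},\qquad\langle\mathfrak Iu,v\rangle=\iint\phi(Du)\,Dv\,K .
$$
With the norm $\|u\|+[u]$, the space $W$ is separable and reflexive. We also set
$$
K_n=\min\{K,n\}\,\chi_{\{|x|,|y|\le n\}},\qquad a_n(x)=\int_U\big(K_n(x,y)+K_n(y,x)\big)\,dy,
$$
and consider two conditions:

- **(K)** $a_n\to+\infty$ almost everywhere in $\Omega$;
- **(K$_u$)** $\operatorname{ess\,inf}_\Omega a_n\to+\infty$.

Condition (K) is the one in Metatheorem 1.1. All kernels of [11] satisfy (K$_u$); in the regional case this follows from the cone property of Lipschitz domains. For those kernels, $W$ is the energy space of [11], by the Poincaré inequalities proved there. Kernels of order zero, such as $|x-y|^{-d}\chi_{\{|x-y|<1\}}$ in the Dirichlet case, also satisfy (K$_u$).

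### 2.2. Assumptions on $\mathfrak L$ and on the potential

Let $X$ be a Hilbert space, continuously and densely embedded in $L^2(\Omega)$, so that $L^2(\Omega)\subset X'$. Let $\mathfrak Lw=b(w,\cdot)$ for a symmetric bilinear form $b$ on $X$.

- In the Dirichlet case, $\|w\|_X^2=b(w,w)$.
- In the regional case, $1\in X$, $b(1,\cdot)=0$ and $\|w\|_X^2=b(w,w)+\mathfrak m(w)^2$.

In both cases $b$ is a closed form, and we also write $\mathfrak L$ for the associated nonnegative self-adjoint operator in $L^2(\Omega)$.

We assume that $F=\Gamma+\Pi$. Here $\Gamma:\mathbb R\to[0,+\infty]$ is convex and lower semicontinuous, with $\Gamma(0)=0$ and $\gamma=\partial\Gamma$. Moreover $\Pi(r)=\int_0^r\pi$, where $\pi$ is $C_\pi$-Lipschitz and $\pi(0)=0$.

### 2.3. A compactness lemma

Set $\Psi(r)=\min\{|r|^q,r^2\}$.

**Lemma 2.1.**

(i) *Assume* (K). *If $(u_n)$ is bounded in $L^2(\Omega)$ and $\sup_n\iint\Psi(Du_n)K_n<\infty$, then $(u_n)$ is relatively compact in $L^1(\Omega)$. If* (K$_u$) *holds and $q\ge2$, it is relatively compact in $L^2(\Omega)$.*

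(ii) *Assume* (K$_u$). *For every $\varepsilon>0$ there are $N$ and $C_\varepsilon$ such that*
$$
\|u\|^2\le\varepsilon\iint|Du|^2K_N+C_\varepsilon\|u\|_{X'}^2\qquad\text{for all }u\in L^2(\Omega).
$$

*Proof.* Given $R$ and $N$, let $G=\{x\in\Omega:a_N(x)\ge R\}$ and
$$
Tu(x)=\frac{\chi_G(x)}{a_N(x)}\int_\Omega\big(K_N(x,y)+K_N(y,x)\big)u(y)\,dy .
$$
The operator $T$ has a bounded kernel, so it is compact on $L^2(\Omega)$. For $x\in G$, the difference $u(x)-Tu(x)$ is an average of $Du(x,\cdot)$ against a probability measure. Let $p=\min\{q,2\}$, and note that $|r|^p\le\varepsilon+C_\varepsilon\Psi(r)$. Jensen's inequality gives
$$
\int_G|u-Tu|^p\le\varepsilon|\Omega|+\frac{2C_\varepsilon}R\iint\Psi(Du)K_N,\qquad\int_G|u-Tu|^2\le\frac2R\iint|Du|^2K_N. \tag{2.2}
$$

For (i), choose $\varepsilon$ small, then $R$ large, then $N$ so large that $|\Omega\setminus G|$ is small. Under (K$_u$) we can make $|\Omega\setminus G|=0$. Since $K_N\le K_n$ for $n\ge N$, a tail of $(u_n)$ is as close as we wish to a relatively compact set, in $L^1$ or in $L^2$ respectively.

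For (ii), a sequence that is bounded in $L^2$ and tends to zero in $X'$ tends to zero weakly in $L^2$. Compactness of $T$ therefore gives $\|Tu\|\le\frac12\|u\|+C\|u\|_{X'}$. Now use the second inequality in (2.2). ∎

**Remark 2.2.** Condition (K) is necessary for compactness. If it fails, then $\sup_n a_n$ is bounded on a set of positive measure. The functions equal to $\pm1$ on that set and to $0$ elsewhere are bounded in $W$, but they are not relatively compact in $L^1(\Omega)$.

## 3. Existence and uniqueness

### 3.1. Main results

**Definition 3.1.** A triple $(u,w,\zeta)$ is a *weak solution* of (1.1) on $(0,T)$ if
$$
u\in L^\infty(0,T;W)\cap W^{1,2}(0,T;X'),\qquad w\in L^2(0,T;X),\qquad\zeta\in L^2(\Omega\times(0,T)),
$$
with $\zeta\in\gamma(u)$ almost everywhere and $u(0)=u_0$, and if, for almost every $t$,
$$
\partial_tu+\mathfrak Lw=0\ \text{ in }X',\qquad w=\mathfrak Iu+\zeta+\pi(u)\ \text{ in }W'. \tag{3.1}
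$$
It is *global* if this holds for every $T>0$.

This is the notion used in [11]. In the regional case, testing with $1$ shows that $\mathfrak m(u)$ is constant in time.

**Theorem 3.2 (Existence).** *Assume one of the following:*

(a) *$q>1$, condition* (K) *holds, and $F(r)\ge c_Fr^2-C_F$ for some $c_F,C_F>0$;*

(b) *$q\ge2$ and* (K$_u$) *holds.*

*Let $u_0\in W$ with $\Gamma(u_0)\in L^1(\Omega)$. In the regional case, assume also $\mathfrak m(u_0)\in\operatorname{Int}\operatorname{dom}\Gamma$. Then there is a global weak solution such that*
$$
\int_0^tb(w,w)\,d\tau+\mathscr E(u(t))\le\mathscr E(u_0)\qquad\text{for every }t\ge0. \tag{3.2}
$$

Up to an additive constant, the three usual potentials satisfy the condition on $F$ in (a).

**Theorem 3.3 (Uniqueness).** *Let $1<q\le2$, and suppose that, for some $c>0$ and all $r_1\ne r_2$,*
$$
(\phi(r_1)-\phi(r_2))(r_1-r_2)\ge c\,(|r_1|+|r_2|)^{q-2}|r_1-r_2|^2. \tag{3.3}
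$$
*Assume that either* (i) *$W$ is compactly embedded in $L^2(\Omega)$, or* (ii) (K$_u$) *holds and $\operatorname{dom}\Gamma$ is bounded. Consider two weak solutions on $(0,T)$, with equal means in the regional case. Then*
$$
\|u_1(t)-u_2(t)\|_{X'}\le e^{Ct}\|u_1(0)-u_2(0)\|_{X'},
$$
*where $C$ depends on the solutions only through their norms in $L^\infty(0,T;W)$. In particular, $u$ is unique.*

The function $\phi(r)=|r|^{q-2}r$ satisfies (3.3). Condition (i) holds if $q=2$ and (K$_u$) is satisfied, by Lemma 2.1. For the $(s,q)$-Laplacian it holds when $q>2d/(d+2s)$.

#### 3.1.1. Proof of Theorem 3.2

**Step 1: approximation.** For $r\ge0$ let $\phi_n(r)=\inf_{t\ge0}\{\phi(t)+n|t-r|\}$, and for $r\le0$ let $\phi_n(r)=\sup_{t\le0}\{\phi(t)-n|t-r|\}$. These functions are Lipschitz, have the sign of $r$, and converge to $\phi$ locally uniformly. By (2.1), $|\phi_n(r)|$ is comparable to $\min\{|r|^{q-1},n|r|\}$, uniformly in $n$. Hence $\Phi_n=\int_0^{\,\cdot}\phi_n$ satisfies
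$$
c\Psi\le\Phi_n\le\Phi,\qquad|\phi_n|^{q'}\le C\Phi_n,\qquad q'=\frac q{q-1}. \tag{3.4}
$$

Let $J_n=(I+\gamma/n)^{-1}$ and $\Gamma_n(r)=\Gamma(J_nr)+\frac n2|r-J_nr|^2$. By [6, Chapter II], $\Gamma_n$ is convex and $0\le\Gamma_n\uparrow\Gamma$. Its derivative $\gamma_n=n(I-J_n)$ is Lipschitz, vanishes at $0$, and satisfies $\gamma_n(r)\in\gamma(J_nr)$. Set
$$
P_n(u)=\iint\Phi_n(Du)K_n,\qquad\mathscr E_n(u)=P_n(u)+\int_\Omega(\Gamma_n+\Pi)(u)\le\mathscr E(u).
$$
We claim that, for large $n$,
$$
\mathscr E_n(u)\ge c\big(\|u\|^2+P_n(u)\big)-C\big(1+\|u\|_{X'}^2\big). \tag{3.5}
$$
In case (a), we have $\Pi(r)\ge\Pi(J_nr)-\frac{c_F}2|J_nr|^2-C|r-J_nr|^2$. This gives $(\Gamma_n+\Pi)(r)\ge\frac{c_F}4r^2-C_F$ for large $n$. In case (b), combine $(\Gamma_n+\Pi)(r)\ge-\frac{C_\pi}2r^2$ with Lemma 2.1(ii) and the inequality $r^2\le1+\Psi(r)$.

**Step 2: the approximate flow.** The gradient $\mathfrak I_n$ of $P_n$ is Lipschitz on $L^2(\Omega)$, because $K_n$ is bounded and has bounded support. The operator $\mathfrak L(I+\mathfrak L/n)^{-1}$ is bounded. So the problem
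$$
\partial_tu_n=-\mathfrak Lw_n,\qquad w_n=(I+\mathfrak L/n)^{-1}\omega_n,\qquad\omega_n=\mathfrak I_nu_n+\gamma_n(u_n)+\pi(u_n),
$$
with $u_n(0)=u_0$, has a solution in $C^1([0,\infty);L^2(\Omega))$. Since $\omega_n=w_n-\partial_tu_n/n$, we have
$$
\mathscr E_n(u_n(t))+\int_0^t\Big(b(w_n,w_n)+\frac1n\|\partial_tu_n\|^2\Big)=\mathscr E_n(u_0)\le\mathscr E(u_0). \tag{3.6}
$$

**Step 3: estimates independent of $n$.** Fix $T$ and let $y(t)=\int_0^tb(w_n,w_n)$. By (3.5) and (3.6), $y(t)\le C(1+\|u_n(t)\|_{X'}^2)$. Since $\|\partial_tu_n\|_{X'}^2\le b(w_n,w_n)$, we also have
$$
\|u_n(t)\|_{X'}^2\le\|u_0\|_{X'}^2+\varepsilon y(t)+\varepsilon^{-1}\int_0^t\|u_n\|_{X'}^2 .
$$
For small $\varepsilon$, Grönwall's inequality bounds $\|u_n\|_{X'}$ on $[0,T]$. Hence $\|u_n\|$, $P_n(u_n)$ and $y$ are bounded on $[0,T]$. Moreover $\omega_n-w_n\to0$ in $L^2(\Omega\times(0,T))$.

In the regional case we must also control $\mathfrak m(w_n)=\mathfrak m(\gamma_n(u_n)+\pi(u_n))$. Let $m=\mathfrak m(u_0)$, and choose $\delta>0$ with $\Gamma(m\pm\delta)<\infty$. Convexity gives $\pm\delta\gamma_n(r)\le\gamma_n(r)(r-m)+\Gamma(m\pm\delta)$. Since $(\mathfrak I_nu_n,u_n-m)\ge0$ and $\mathfrak m(u_n)=m$, we obtain
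$$
\delta\|\gamma_n(u_n)\|_{L^1}\le C+\big(\omega_n-\mathfrak m(\omega_n)-\pi(u_n),u_n-m\big)\le C\big(1+\|\omega_n-\mathfrak m(\omega_n)\|\big).
$$
The right-hand side is bounded in $L^2(0,T)$.

In both cases, then, $w_n$ is bounded in $L^2(0,T;X)$. Finally $(\mathfrak I_nu_n,\gamma_n(u_n))\ge0$, so $\|\gamma_n(u_n)\|\le\|\omega_n-\pi(u_n)\|$. Thus $\gamma_n(u_n)$ is bounded in $L^2(\Omega\times(0,T))$.

**Step 4: convergence.** The sequence $u_n$ is bounded in $L^\infty(0,T;L^2)\cap W^{1,2}(0,T;X')$. By the Arzelà-Ascoli theorem, a subsequence satisfies $u_n(t)\rightharpoonup u(t)$ in $L^2(\Omega)$ for every $t$. By Lemma 2.1(i), the convergence is strong in $L^1(\Omega)$, and in $L^2(\Omega)$ in case (b). We may also assume that $u_n\to u$ almost everywhere in $\Omega\times(0,T)$, that $w_n\rightharpoonup w$ in $L^2(0,T;X)$, and that $\gamma_n(u_n)\rightharpoonup\zeta$ and $\pi(u_n)\rightharpoonup\pi(u)$ in $L^2$.

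Fatou's lemma gives $u\in L^\infty(0,T;W)$. It also gives $\mathscr E(u(t))\le\liminf\mathscr E_n(u_n(t))$. Indeed, in case (a) the potentials are uniformly bounded below, while in case (b) the integral of $\Pi$ converges. Hence (3.2) follows from (3.6).

For fixed $t$, the functions $\phi_n(Du_n)K_n^{1/q'}$ are bounded in $L^{q'}(U\times U)$, by (3.4). They converge locally in measure, and therefore weakly, to $\phi(Du)K^{1/q'}$. For $v\in W$ we have $Dv\,K_n^{1/q}\to Dv\,K^{1/q}$ strongly in $L^q$. Thus $(\mathfrak I_nu_n(t),v)\to\langle\mathfrak Iu(t),v\rangle$, boundedly in $t$, and we obtain (3.1).

It remains to identify $\zeta$. We have $J_nu_n=u_n-\gamma_n(u_n)/n\to u$ almost everywhere, along a further subsequence. By Egorov's theorem the convergence is uniform outside a set of arbitrarily small measure. There, the strong-weak closedness of maximal monotone graphs in $L^2$ gives $\zeta\in\gamma(u)$. A diagonal argument in $T$ concludes the proof. ∎

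#### 3.1.2. Proof of Theorem 3.3

Let $z=u_1-u_2$ and $Q=\langle\mathfrak Iu_1-\mathfrak Iu_2,z\rangle$. In the regional case $z$ has mean zero, and so does its Riesz representative in $X$. In both cases, (3.1) and the monotonicity of $\gamma$ give
$$
\frac12\frac d{dt}\|z\|_{X'}^2=-(w_1-w_2,z)\le-Q+C_\pi\|z\|^2 .
$$
By Grönwall's inequality, it suffices to show that $C_\pi\|z\|^2\le Q+C\|z\|_{X'}^2$.

In case (i), Hölder's inequality and (3.3) give $[z]^2\le C([u_1]+[u_2])^{2-q}Q$. Ehrling's lemma gives $\|z\|^2\le\varepsilon[z]^2+C_\varepsilon\|z\|_{X'}^2$, and the claim follows.

In case (ii), $|Du_1|+|Du_2|$ is bounded and $q\le2$. Hence $Q\ge c\iint|Dz|^2K$, and we apply Lemma 2.1(ii). ∎

## 4. Non-uniqueness in the degenerate case

### 4.1. Main result

Let $\Omega=(1,2)$ if $d=1$, and $\Omega=\{1<|x|<2\}$ if $d\ge2$. We work in the Dirichlet case, with
$$
X=H^1_0(\Omega),\quad\mathfrak L=-\Delta,\quad\phi(r)=|r|^{q-2}r,\quad K=|x-y|^{-d-sq},\quad F(r)=I_{[0,1]}(r)-\frac{r^2}2, \tag{4.1}
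$$
where $I_{[0,1]}$ is $0$ on $[0,1]$ and $+\infty$ elsewhere. For $q>2$ we set $\nu=sq/(q-2)$.

**Theorem 4.1 (Non-uniqueness).** *Let $d\ge1$, $s\in(0,1)$, $q>2$ and $\beta>\nu+\frac12$. Then system (1.1), with the data (4.1) and $u_0=0$, has a global weak solution such that, for some $c>0$ and every $t\ge0$,*
$$
\|u(t)\|^2\ge c\min\{1,t^\beta\},\qquad\frac12\int_0^t\|\nabla w\|^2d\tau+\mathscr E(u(t))\le0 .
$$

The zero triple is also a solution. Letting the solution of Theorem 4.1 start after an arbitrary waiting time gives a continuum of distinct solutions. Together with Theorems 3.2 and 3.3, this yields the following.

**Corollary 4.2.** *Let $d\ge1$, $s\in(0,1)$ and $q\in(1,\infty)$. System (1.1) with the data (4.1) has a global weak solution for every datum of finite energy. The solution is unique for all such data if and only if $q\le2$.*

**Remark 4.3.** For $q>2$, the data (4.1) satisfy all the hypotheses of [11, Theorem 3.15], including the monotonicity condition. The solutions above also satisfy the energy estimate stated there. The uniqueness assertion of that theorem is therefore false for every $q>2$.

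The gap is in Step 5 of [11, Section 3.2.2]. Ehrling's lemma produces a term $\varepsilon[u_1-u_2]^2$, whereas monotonicity only controls $[u_1-u_2]^q$, which is of higher order for small differences. The existence results of [11], and its uniqueness results for $q=2$, are not affected.

**Remark 4.4.** The substitution $\tilde u=2u-1$, $\tilde w=2w+1$ turns (4.1) into the problem with the usual double-obstacle potential on $[-1,1]$, kernel $2^{2-q}K$, and Dirichlet data $\tilde u=-1$, $\tilde w=1$. Our proof uses the lower obstacle in an essential way. We do not decide uniqueness for $q>2$ with the polynomial or logarithmic potential, or in the regional case, where the proof in [11] has the same gap. Nor do we decide it for the polynomial potential when $q\le2d/(d+2s)$.

### 4.2. A lower bound for the slope

We may assume $\beta<2\nu+1$. Set $\alpha=2\beta/(\beta+1)$, and fix $\kappa$ such that
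$$
\frac{2\nu+1}{\nu+3/2}<\alpha<\kappa<\frac{2\nu+1}{\nu+1}<2. \tag{4.2}
$$
Write $\|\cdot\|_*$ for the norm of $X'$. Let $\mathcal C$ be the set of $v\in W$ with $0\le v\le1$ which, if $d\ge2$, are radial. On $\mathcal C$ we have $\mathscr E(v)=\frac1q[v]^q-\frac12\|v\|^2\ge-\frac12|\Omega|$.

Given $g\in\mathcal C$ and $\sigma>0$, the functional $\mathscr E+\frac1{2\sigma}\|\cdot-g\|_*^2$ has a minimizer $v$ in $\mathcal C$, by Lemma 2.1(i). Let $w\in H^1_0(\Omega)$ solve $\Delta w=(v-g)/\sigma$, so that $\|\nabla w\|=\|v-g\|_*/\sigma$. We call $(v,w)$ a *discrete pair*. Minimality reads
$$
\mathscr E(\tilde v)\ge\mathscr E(v)+(w,\tilde v-v)-\frac1{2\sigma}\|\tilde v-v\|_*^2\qquad\text{for all }\tilde v\in\mathcal C. \tag{4.3}
$$
In particular,
$$
\langle\mathfrak Iv,\varphi\rangle\ge(w+v,\varphi)\qquad\text{whenever }v+\varepsilon\varphi\in\mathcal C\text{ for small }\varepsilon>0. \tag{4.4}
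$$

**Proposition 4.5.** *There is $e_*>0$ such that every discrete pair with $0<e:=-\mathscr E(v)\le e_*$ satisfies*
$$
\|\nabla w\|\,\max\{\|v\|_*,e^{1/\alpha}\}\ge\kappa e .
$$

*Proof.* We treat $d=1$ here, and $d\ge2$ in Appendix A. Suppose that there is a sequence of discrete pairs with $e\to0$ and
$$
R:=\|\nabla w\|\max\{\|v\|_*,e^{1/\alpha}\}<\kappa e. \tag{4.5}
$$
The symbols $O$ and $o$ refer to this sequence. Write $A=[v]^q$ and $B=\|v\|^2$, so that $e=B/2-A/q$. Since $|w|\in H^1_0(\Omega)$, we have $(|w|,v)\le R$.

**Step 1: first estimates.** Taking $\varphi=-v$ in (4.4) gives $A\le B+R$. As $A=qB/2-qe$ and $q>2$, we deduce $A,B=O(e)$.

Let $\ell=e^{1/(2\nu+1)}$. Tile $\mathbb R$ by intervals of length $\ell$, and compare $v$ with its mean on each of them. Since $(e/\ell)^{(q-2)/2}=\ell^{sq}$, this gives
$$
\|v\|_{L^q}^q\le C\ell^{sq}A+C\ell^{1-q/2}B^{q/2}=O(\ell^{sq}e). \tag{4.6}
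$$
Next take $\varphi=v-v^{q-1}$ in (4.4). This is admissible, because $0\le\varphi\le C(1-v)$. Since $\varphi\le v$ and $\langle\mathfrak Iv,v^{q-1}\rangle\ge0$, we get $A\ge B-R-o(e)$. Using $B=2e+2A/q$ and $1-2/q=s/\nu$, we obtain
$$
sA\ge\nu(2e-R)-o(e). \tag{4.7}
$$

**Step 2: the stress.** Define
$$
H(x)=2(1+sq)\iint_{y<x<z}\frac{|v(y)-v(x)|^q+|v(z)-v(x)|^q-|v(y)-v(z)|^q}{(z-y)^{2+sq}}\,dy\,dz .
$$
For a bounded function $\chi$, let $\bar\chi(y,z)$ be its mean on the interval with endpoints $y$ and $z$. Fubini's theorem, applied to each of the three terms, shows that $H\in L^1(\mathbb R)$ and
$$
\int_{\mathbb R}\chi H=\iint|v(y)-v(z)|^q\big(\chi(y)+\chi(z)-(1+sq)\bar\chi(y,z)\big)K(y,z)\,dy\,dz. \tag{4.8}
$$
Since $v\ge0$, we have $H(x)\ge0$ wherever $v(x)=0$. Taking $\chi=1$ therefore gives $\int_\Omega H\le(1-sq)A$. Set
$$
S=\frac Hq-\frac{v^2}2-wv .
$$
Then $\int_\Omega S\le-e-sA+R$. By (4.5) and (4.7),
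$$
\int_\Omega S\le-\vartheta e+o(e),\qquad\vartheta:=2\nu+1-(\nu+1)\kappa>0. \tag{4.9}
$$
We will contradict this by showing that $S$ is almost nonnegative on average.

Let $\xi$ be Lipschitz and vanish outside $\Omega$. For small $|\varepsilon|$, define $v_\varepsilon\in\mathcal C$ by $v_\varepsilon(x+\varepsilon\xi(x))=v(x)$. For $\eta\in H^1_0(\Omega)$ we have
$$
(\eta,v_\varepsilon-v)=\int_\Omega\big(\eta(x+\varepsilon\xi)(1+\varepsilon\xi')-\eta\big)v\,dx .
$$
This is bounded by $C|\varepsilon|\|\eta'\|$, and its derivative at $\varepsilon=0$ is $\int(\eta\xi)'v$. In particular $\|v_\varepsilon-v\|_*\le C|\varepsilon|$.

By a change of variables and (4.8), the derivative of $\mathscr E(v_\varepsilon)$ at $\varepsilon=0$ is $\int\xi'(H/q-v^2/2)$. Applying (4.3) with both signs of $\varepsilon$, we find
$$
\int_\Omega S\,\xi'=\int_\Omega w'v\,\xi. \tag{4.10}
$$

**Step 3: a weight concentrated where $v$ is small.** By (4.2), we can fix $\theta$ with $0<\frac1\alpha-\frac12<\theta<\frac1{2\nu+1}$. Divide $\Omega$ into equal intervals $Q_j=(x_j,x_j+L)$, with $L$ comparable to $e^\theta$. By (4.5) and (4.6),
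$$
L\|w'\|\|v\|=o(e),\qquad L^{-sq}\|v\|_{L^q}^q=o(e),\qquad B/L=o(1). \tag{4.11}
$$
From now on we keep only the intervals on which $v$ is not identically zero. On the others $S=H/q\ge0$.

Let $h_j$ be eight times the mean of $v$ on $Q_j$. By (4.11), we may assume $h_j\le\frac12$ for all $j$. Fix an integer $p$ with $16(2+sq)<(p+1)\vartheta$, and define, for $r\ge0$,
$$
f_j(r)=\Big(1-\frac r{h_j}\Big)_+^p,\qquad g_j(r)=\int_r^\infty f_j\le\frac{h_j}{p+1}f_j(r).
$$
Fix a Lipschitz function $\psi$ supported in $[0,1]$, with $0\le\psi\le1$ and $\psi=1$ on $[\frac14,\frac34]$. Set $\psi_j(x)=c_j\psi((x-x_j)/L)$, where $c_j$ is chosen so that $\int\psi_jf_j(v)=L$. The set where $v>h_j/2$ occupies at most a quarter of $Q_j$, so $c_j\le2^{p+2}$.

Let $\mu=\sum_j\psi_jf_j(v)$. Apply (4.10) with $\xi'=1-\mu$ on $\bigcup_jQ_j$ and $\xi'=0$ elsewhere. This $\xi$ vanishes at the endpoints of each $Q_j$, and $|\xi|\le L$. By (4.11),
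$$
\int_\Omega S\ge\int_\Omega\mu S-o(e). \tag{4.12}
$$

**Step 4: two nonlocal estimates.** Set
$$
Y=\sum_j\iint\bar\psi_j\,|Dv|^{q-1}\,|D(g_j(v))|\,K .
$$
For all $r,r_1,r_2\ge0$ we claim that
$$
f_j(r)\big(|r_1-r|^q+|r_2-r|^q-|r_1-r_2|^q\big)\ge-q|r_1-r_2|^{q-1}|g_j(r_1)-g_j(r_2)| .
$$
The bracket is nonnegative unless $r$ lies between $r_1$ and $r_2$. If $r_1\le r\le r_2$, the bracket is at least $-q(r_2-r_1)^{q-1}(r-r_1)$. Moreover $f_j(r)(r-r_1)\le g_j(r_1)-g_j(r_2)$, because $f_j$ is nonnegative and nonincreasing. This proves the claim. Inserting it into the definition of $H$, we get
$$
\frac1q\int_\Omega\mu H\ge-(1+sq)Y. \tag{4.13}
$$

Next, let $G_j$ be uniformly Lipschitz functions on $[0,\infty)$ with $|G_j|\le h_j$. We claim that
$$
\Big\langle\mathfrak Iv,\sum_j\psi_jG_j(v)\Big\rangle=\sum_j\iint\bar\psi_j\,\phi(Dv)\,D(G_j(v))\,K+o(e). \tag{4.14}
$$
Indeed, at the pair $(y,z)$,
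$$
D(\psi_jG_j(v))-\bar\psi_jD(G_j(v))=(\psi_j(y)-\bar\psi_j)G_j(v(y))-(\psi_j(z)-\bar\psi_j)G_j(v(z)).
$$
By Hölder's inequality and symmetry, the error in (4.14) is at most $2A^{1/q'}Z^{1/q}$, where
$$
Z=\iint\Big(\sum_jh_j|\psi_j(y)-\bar\psi_j(y,z)|\Big)^qK(y,z)\,dy\,dz .
$$
The sum in parentheses is at most the mean of $\sum_jh_j|\psi_j(y)-\psi_j(x)|$ over $x$ between $y$ and $z$. We apply Jensen's inequality and then integrate in $z$. For each pair $(x,y)$, at most two terms of the sum are nonzero. Therefore
$$
Z\le\frac{2^{q-1}}{1+sq}\sum_jh_j^q[\psi_j]^q\le CL^{1-sq}\sum_jh_j^q\le CL^{-sq}\|v\|_{L^q}^q=o(e).
$$
Since $A=O(e)$, this proves (4.14).

**Step 5: conclusion.** The functions $\varphi=\sum_j\psi_jg_j(v)$ and $\mu v$ are bounded, nonnegative, and vanish where $v\ge\frac12$. So both are admissible in (4.4).

Using $\varphi$ and (4.14) with $G_j=g_j$, we get $-Y+o(e)\ge-(|w|,\varphi)$. Moreover $\int_{Q_j}\varphi\le\frac8{p+1}\int_{Q_j}v$, and the oscillation of $w$ on $Q_j$ is at most $\sqrt L\,\|w'\|_{L^2(Q_j)}$. Hence
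$$
Y\le\frac8{p+1}\big((|w|,v)+L\|w'\|\|v\|\big)+o(e)\le\frac{16}{p+1}\,e+o(e).
$$

Now use $\mu v$, and (4.14) with $G_j(r)=rf_j(r)$. Since $G_j+g_j$ is nonincreasing,
$$
(w+v,\mu v)\le\langle\mathfrak Iv,\mu v\rangle\le Y+o(e).
$$
Combining this with (4.12) and (4.13), we conclude that
$$
\int_\Omega S\ge\frac1q\int_\Omega\mu H-(w+v,\mu v)-o(e)\ge-(2+sq)Y-o(e)\ge-\frac{16(2+sq)}{p+1}\,e-o(e).
$$
By the choice of $p$, this contradicts (4.9). ∎

### 4.3. Proof of Theorem 4.1

**Step 1: small initial data.** With $\psi$ as above and small $\lambda>0$, let
$$
v^0(x)=\varepsilon_0\lambda^\nu\psi\big((|x|-1)/\lambda\big)\qquad\text{for }x\in\Omega .
$$
Since $\nu q-sq=2\nu$, we have $[v^0]^q\le C\varepsilon_0^q\lambda^{2\nu+1}$, while $\|v^0\|^2$ is comparable to $\varepsilon_0^2\lambda^{2\nu+1}$. We fix $\varepsilon_0$ so small that $e_0:=-\mathscr E(v^0)$ is positive and comparable to $\lambda^{2\nu+1}$.

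The Poincaré inequality in the boundary strip of width $\lambda$ gives $\|v^0\|_*\le C\lambda^{\nu+3/2}$. By (4.2), $\|v^0\|_*\le e_0^{1/\alpha}$ for small $\lambda$.

**Step 2: time-discretization.** Let $(v^n,w^n)$ be a discrete pair with $g=v^{n-1}$ and $\sigma=\tau$. The numbers $e_n=-\mathscr E(v^n)$ are nondecreasing and at most $|\Omega|/2$. We claim that, if $\tau$ is small enough in terms of $\lambda$, then
$$
\|v^n\|_*\le e_n^{1/\alpha}\quad\text{and}\quad e_n^{1/\beta}\ge cn\tau\qquad\text{as long as }e_n\le e_*, \tag{4.15}
$$
with $c>0$ independent of $\lambda$ and $\tau$.

Assume (4.15) for $n-1$, and let $e_n\le e_*$. For $0<\sigma\le\tau$, let $v_\sigma$ be a minimizer with $g=v^{n-1}$ and step $\sigma$, choosing $v_\tau=v^n$. Set $\delta_\sigma=\|v_\sigma-v^{n-1}\|_*$. The properties of De Giorgi's variational interpolation [3, Lemma 3.1.2 and Theorem 3.1.4] give $\delta_\sigma\le\delta_\tau$, $\ e_{n-1}\le-\mathscr E(v_\sigma)\le e_n$, and
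$$
e_n-e_{n-1}=\frac{\delta_\tau^2}{2\tau}+\int_0^\tau\frac{\delta_\sigma^2}{2\sigma^2}\,d\sigma .
$$
Let $M=\max\{e_{n-1}^{1/\alpha}+\delta_\tau,\,e_n^{1/\alpha}\}$. Proposition 4.5 yields $\delta_\sigma/\sigma\ge\kappa e_{n-1}/M$ for every $\sigma\in(0,\tau]$. By Young's inequality,
$$
e_n-e_{n-1}\ge\frac{\kappa e_{n-1}}M\,\delta_\tau\ge\tau\Big(\frac{\kappa e_{n-1}}M\Big)^2. \tag{4.16}
$$

Put $y=\delta_\tau e_{n-1}^{-1/\alpha}$. Then $y\le(\tau|\Omega|)^{1/2}e_0^{-1/\alpha}$, which is small when $\tau$ is. If $M>e_n^{1/\alpha}$, then $M=e_{n-1}^{1/\alpha}(1+y)$. Since $\kappa>\alpha$, inequality (4.16) gives
$$
\frac{e_n}{e_{n-1}}\ge1+\frac{\kappa y}{1+y}\ge(1+y)^\alpha,
$$
that is, $e_n^{1/\alpha}\ge M$. This is a contradiction. Hence $M=e_n^{1/\alpha}$, which proves the first inequality in (4.15).

For the second, recall that $1/\beta=2/\alpha-1$. If $e_n\le2e_{n-1}$, then (4.16) and the mean value theorem give $e_n^{1/\beta}-e_{n-1}^{1/\beta}\ge c\tau$. If $e_n>2e_{n-1}$, this difference is at least $(2^{1/\beta}-1)e_0^{1/\beta}$, which exceeds $c\tau$ for small $\tau$. This proves (4.15). Consequently
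$$
\|v^n\|^2\ge2e_n\ge2\min\{e_*,(cn\tau)^\beta\}\qquad\text{for every }n. \tag{4.17}
$$

**Step 3: the multiplier.** Let $f=w^n+v^n$. By (4.4),
$$
\langle\mathfrak Iv^n,\tilde v-v^n\rangle\ge(f,\tilde v-v^n)\qquad\text{for all }\tilde v\in W\text{ with }0\le\tilde v\le1 .
$$
If $d\ge2$, non-radial $\tilde v$ are handled by averaging over rotations.

With $\Gamma=I_{[0,1]}$, let $z_k$ minimize $\frac1q[z]^q+\int\Gamma_k(z)-(f,z)$ on $W$. Then $\mathfrak Iz_k+\gamma_k(z_k)=f$. Testing with $z_k$ and with $\gamma_k(z_k)$ shows that $z_k$ is bounded in $W$ and that $\|\gamma_k(z_k)\|\le\|f\|$.

As in Step 4 of Section 3.1.1, we obtain in the limit $\mathfrak Iz+\zeta^n=f$, with $\zeta^n\in\gamma(z)$ and $\|\zeta^n\|\le\|f\|$. So $z$ solves the same variational inequality as $v^n$. Since $\mathfrak I$ is strictly monotone, $z=v^n$.

**Step 4: convergence as $\lambda,\tau\to0$.** By minimality,
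$$
\frac\tau2\sum_{k=1}^n\|\nabla w^k\|^2+\mathscr E(v^n)\le\mathscr E(v^0)\le0. \tag{4.18}
$$
Let $\bar u,\bar w,\bar\zeta$ equal $v^n,w^n,\zeta^n$ on $((n-1)\tau,n\tau]$, and let $\hat u$ be the piecewise affine interpolant of the $v^n$. Then
$$
\partial_t\hat u=\Delta\bar w,\qquad\bar w=\mathfrak I\bar u+\bar\zeta-\bar u,\qquad\bar\zeta\in\gamma(\bar u),\qquad\|\hat u-\bar u\|_*\le(\tau|\Omega|)^{1/2}.
$$
By (4.18) and Step 3, $\bar u$ is bounded in $L^\infty(0,T;W)$, $\bar w$ in $L^2(0,T;X)$, and $\bar\zeta$ in $L^2(\Omega\times(0,T))$, uniformly in $\lambda$ and $\tau$.

Let $\lambda\to0$, and let $\tau\to0$ fast enough for Step 2 to apply. Step 4 of Section 3.1.1, now with $\phi$, $K$ and $\gamma$ fixed, gives a global weak solution with $u(0)=0$. Along a subsequence, $\bar u(t)\to u(t)$ in $L^2(\Omega)$ for every $t>0$. The two estimates of the theorem follow from (4.17) and (4.18). ∎

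## Appendix A. Proof of Proposition 4.5 for $d\ge2$

We regard radial functions as functions of one variable, supported in $[1,2]$. Let $\rho(x)=|\mathbb S^{d-1}|x^{d-1}$ on $[\frac12,3]$, extended by constants to $\mathbb R$. Then $(u,v)=\int\rho uv$ and $\|\nabla w\|^2=\int\rho|w'|^2$.

**Step 1: the radial kernel.** In polar coordinates, $[v]^q=\iint_{(0,\infty)^2}|Dv|^q\mathcal K$, where
$$
\mathcal K(x,y)=\frac{k(x,y)}{|x-y|^{1+sq}},\qquad k(x,y)=(xy)^{\frac{d-1}2}\,\Xi\Big(\frac{|x-y|}{\sqrt{xy}}\Big),
$$
$$
\Xi(h)=c_d\,h^{1+sq}\int_0^2\frac{t^{d-2}(1-t^2/4)^{\frac{d-3}2}}{(h^2+t^2)^{\frac{d+sq}2}}\,dt .
$$
Extend the numerator by zero to $t>2$, and write it as $t^{d-2}+\eta(t)$. Then $\int_0^\infty t^{-d}|\eta|\,dt<\infty$. By scaling, the term $t^{d-2}$ contributes a positive constant to $\Xi$. The term $\eta$ contributes a Lipschitz function vanishing at $h=0$, because
$$
\big|\partial_h\big(h^{1+sq}(h^2+t^2)^{-(d+sq)/2}\big)\big|\le Ct^{-d}.
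$$
So $k$ is positive and locally Lipschitz on $(0,\infty)^2$, and $k(x,x)=c_0\rho(x)$ on $[\frac12,3]$ for some $c_0>0$.

Moreover, $|\partial_xk|\le Ck$ for $x\in[1,2]$ and all $y>0$ with $y\neq x$. Near the diagonal this follows from the above. Away from it, it follows by differentiating the $d$-dimensional kernel.

**Step 2: freezing the coefficient.** Let $K^0=c_0|x-y|^{-1-sq}$ on $\mathbb R^2$, with associated operator $\mathfrak I^0$. Define $H$ and $S$ as in Section 4.2, with $H$ multiplied by $c_0$.

Step 1 of Section 4.2 is unchanged, since (4.6) only involves pairs with $|x-y|<\ell$, where $\mathcal K$ and $K^0$ are comparable. Call a function $\varphi$ supported in $[1,2]$ *small* if
$$
\iint|D\varphi|^qK^0=O(e)\qquad\text{and}\qquad\|\varphi\|_{L^q}^q=o(e).
$$
By (4.6), $v$ is small.

Fix $\varepsilon\in(0,\frac12)$. If $\varphi$ is small, the pairs with $|x-y|\ge\varepsilon$ contribute $o(e)$ to $\iint|D\varphi|^q\mathcal K$ and to $\iint|D\varphi|^qK^0$. On the remaining pairs that meet $[1,2]$, we have $\mathcal K=(\rho(z)+O(\varepsilon))K^0$ for every $z$ between $x$ and $y$. Since $\varepsilon$ is arbitrary, Hölder's inequality and (4.8) give
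$$
\langle\mathfrak Iv,\varphi\rangle=\langle\mathfrak I^0v,\rho\varphi\rangle+o(e)\qquad\text{for small }\varphi, \tag{A.1}
$$
$$
\iint|Dv|^q\big(\chi(x)+\chi(y)-(1+sq)\bar\chi\big)\mathcal K=\int_{\mathbb R}\rho\chi H+o(e)\qquad\text{if }\|\chi\|_{L^\infty}=O(1). \tag{A.2}
$$
In (A.1) we also used $D(\rho\varphi)=\rho(x)D\varphi+\varphi(y)D\rho$, whose last term contributes $O(A^{1/q'}\|\varphi\|_{L^q})=o(e)$.

Taking $\chi=1$ in (A.2), we obtain (4.9) with $\int_1^2\rho S$ on the left-hand side.

**Step 3: conclusion.** Define $Q_j$, $h_j$, $\psi_j$, $\mu$ and $\xi$ on $(1,2)$ exactly as in Section 4.2. The derivative of $[v_\varepsilon]^q$ at $\varepsilon=0$ equals the left-hand side of (A.2) with $\chi=\xi'$, plus
$$
\iint|Dv|^q\,\frac{\xi(x)\partial_xk+\xi(y)\partial_yk}{|x-y|^{1+sq}}=O(LA)=o(e).
$$
Thus (4.10) becomes
$$
\int_1^2\rho S\xi'=\int_1^2\xi\Big(\rho w'v+\rho'wv+\frac{\rho'v^2}2\Big)+o(e)=o(e),
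$$
and (4.12) holds with the weight $\rho$.

In Step 4 of Section 4.2, replace $K$ by $K^0$ and $\psi_j$ by $\rho\psi_j$, also in the definition of $Y$. The new cut-off functions obey the same bounds, so (4.13) holds for $\int\rho\mu H$, and (4.14) holds for $\mathfrak I^0$. The test functions $\sum_j\psi_jG_j(v)$ are small, by the estimate used for $Z$, so (A.1) applies to them.

Since the ratio $\max_{Q_j}\rho/\min_{Q_j}\rho$ tends to $1$ uniformly in $j$, Step 5 of Section 4.2 now gives
$$
\int_1^2\rho S\ge-\frac{16(2+sq)}{p+1}\,e-o(e).
$$
This contradicts the weighted form of (4.9). ∎
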